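\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\task}{\mathsf t}

\title{Tangent criteria for permeable sets and their applications to fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $\Theta\subset\R^d$ is \emph{null permeable} if any two points can be joined by a path of almost minimal length that avoids $\Theta$ except at its end points. Leobacher, Rajala, Steinicke, and Thuswaldner proved this for sets of Nagata dimension at most $d-2$, a hypothesis that restricts all magnifications of the set. We show that it is enough to have, at all but countably many points of $\Theta$, a single tangent with connected and dense complement. This follows from an infinitesimal condition which is necessary and sufficient for null permeability of an arbitrary set. For closed sets and tangents of measure zero, an exceptional set of $\HH^{d-1}$-measure zero is allowed; for $d\ge3$ and general tangents it is not. We characterize null permeability of geometrically finite limit sets and of weakly separated self-similar sets.
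\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context of the paper}
Some obstacles do not lengthen the way between any two points. A finite set in the plane or a line in space can be passed at an arbitrarily small cost, whereas a segment in the plane cannot. Sets of the first kind are called \emph{metrically removable} by Kalmykov, Kovalev, and Rajala~\cite{KKR}, and \emph{null permeable} by Leobacher, Rajala, Steinicke, and Thuswaldner~\cite{LRST}. If the short paths may meet the obstacle in a set with countable closure, one arrives at the weaker notion of \emph{permeability} from~\cite{LeSt}. Both notions are used to deduce the Lipschitz continuity of a function from information outside the obstacle.

Several sufficient conditions for null permeability of $\Theta\subset\R^d$ are known. Some ask that $\Theta$ be small: it suffices that $\HH^{d-1}(\Theta)=0$ \cite[Theorem~3.2]{LRST}, or that $\Theta$ be closed and totally disconnected with $\HH^{d-1}(\Theta)<\infty$ \cite[Theorem~1.3]{KKR}. Others use a special position of $\Theta$ with respect to the coordinate axes, following Hakobyan and Herron~\cite{HaHe}. The main theorem of \cite{LRST}, which is Theorem~3.16 there, needs neither. It asserts that every set of Nagata dimension at most $d-2$ is null permeable. In \cite[Theorem~4.14]{LRST} it is applied, for $d\ge3$, to self-similar sets of finite type whose pieces have finite intersections.

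A bound on the Nagata dimension is a uniform hypothesis. For a compact set it amounts to a bound on the topological dimension of \emph{all} limits of magnifications, with arbitrary scales and moving centers (Proposition~\ref{prop:nagata}). In this respect it is close to the work of V\"ais\"al\"a~\cite{Va}, who described uniform domains by a compactness argument and studied their null-sets. On the other hand, it is known since Heinonen and Koskela~\cite{HeKo} that some regularity theorems survive when a bound is assumed only along one sequence of scales at each point; see also Balogh and Cs\"ornyei~\cite{BaCs}. We prove that permeability behaves in the same way.

\subsection*{Contributions of the present paper}
Our main result is Theorem~\ref{thm:tangent}: \emph{an arbitrary set $\Theta\subset\R^d$ is null permeable if at all but countably many of its points it has some tangent with connected and dense complement.} In particular, one tangent of topological dimension at most $d-2$ at each point suffices. The scales and the tangent may depend on the point in any way, and nothing is assumed at the other scales or at the points of $\overline\Theta\setminus\Theta$. The theorem contains \cite[Theorem~3.16]{LRST}, and it applies to sets whose Hausdorff and Nagata dimensions both equal $d$.

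After the preliminaries in Section~\ref{sec:prel}, we prove in Section~\ref{sec:defect} the result behind this criterion. It is an infinitesimal condition, again along arbitrary sequences of scales, which is \emph{necessary and sufficient} for null permeability of any set, and it has a counterpart for permeability of closed sets (Theorem~\ref{thm:char}). The proof is elementary. Section~\ref{sec:tangents} is devoted to tangents. Besides Theorem~\ref{thm:tangent} it contains Theorem~\ref{thm:ae}, which for closed sets and tangents of Lebesgue measure zero allows an exceptional set of $\HH^{d-1}$-measure zero. For closed sets this unites the Hausdorff and Nagata criteria of \cite{LRST}. Its proof relies on a theorem of Lahti~\cite{La}. The natural common generalization of our two tangent criteria is false for $d\ge3$ (Proposition~\ref{prop:counter}).

Section~\ref{sec:fractals} gives applications. The limit set of a geometrically finite Kleinian group is null permeable exactly when its complement is connected (Corollary~\ref{cor:klein}). A self-similar set with the weak separation condition is null permeable exactly when its topological dimension is at most $d-2$ (Theorem~\ref{thm:ss}). This extends \cite[Theorem~4.14]{LRST} to a characterization, and the same theorem confirms, under weak separation, a conjecture on the Nagata dimension stated in \cite[Section~4.3]{LRST}. For $d\ge3$ the separation condition cannot be omitted (Theorem~\ref{thm:nosep}).

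Two questions remain open. We do not know how far the countable exceptional set in Theorem~\ref{thm:tangent} can be enlarged. Nor do we know whether, for $d\ge3$, finite intersections of the pieces imply null permeability of a self-similar set in the absence of any separation condition.

\section{Preliminaries}\label{sec:prel}
This section fixes the terminology concerning tangents and permeability and records two auxiliary facts.

\subsection{Basic definitions}
Throughout, $d\ge2$ and $\|\cdot\|$ is the Euclidean norm. Open and closed balls are written $B_r(x)$ and $\overline B_r(x)$, the length of a path is $\ell(\gamma)$, and $|A|$ is the Lebesgue measure of $A$. The \emph{Nagata dimension} $\dim_N\Theta$ is the least $n$ for which there is $c>0$ such that, for every $s>0$, the set $\Theta$ is covered by $n+1$ families, each consisting of sets of diameter at most $s$ at mutual distance at least $cs$. It is not smaller than the topological dimension $\dim_T\Theta$ \cite{LaSc}. We use the standard facts on $\dim_T$ from \cite{HW}, in particular the sum theorem for closed sets.

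\begin{definition}[Tangents]
A closed set $T$ is a \emph{tangent} of $\Theta\subset\R^d$ at $x\in\overline\Theta$ if there are $r_k\to0$ such that $d(\cdot,(\Theta-x)/r_k)\to d(\cdot,T)$ locally uniformly. A closed set is \emph{thin} if its complement is connected and dense in $\R^d$.
\end{definition}

Every sequence $r_k\to0$ has a subsequence that produces a tangent. Closed subsets of thin sets are thin, and every closed set with $\dim_T\le d-2$ is thin \cite[Theorems~IV.3 and IV.4]{HW}.

\begin{lemma}\label{lem:domain}
Let $T$ be thin and $P\subset\R^d\setminus T$ compact. There are $C<\infty$ and a bounded open set $G\supset P$ with $\overline G\cap T=\emptyset$ such that any two points of $G$ are joined in $G$ by a polygonal chain of length less than $C$.
\end{lemma}

\begin{proof}
Cover $P$ by finitely many open balls whose closures miss $T$, and add finitely many such balls to make the union connected.
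\end{proof}

\subsection{Permeability}
We follow \cite[Definition~1.2]{LRST}.

\begin{definition}[Permeability]
A set $\Theta\subset\R^d$ is \emph{null permeable} if for all $x,y\in\R^d$ and $\delta>0$ there is a path $\gamma$ from $x$ to $y$ with $\ell(\gamma)\le\|x-y\|+\delta$ and $\gamma\cap\Theta\subset\{x,y\}$. It is \emph{permeable} if the same holds with the last requirement replaced by countability of $\overline{\gamma\cap\Theta}$, and \emph{impermeable} if it is not permeable.
\end{definition}

For $y,z\notin\Theta$ let $\varrho(y,z)\in[0,\infty]$ be the infimum of the lengths of the paths from $y$ to $z$ that miss $\Theta$. Let $\varrho^*(y,z)$ be the corresponding infimum over the paths with $\overline{\gamma\cap\Theta}$ countable.

\begin{lemma}[{\cite[Lemma~3.1]{KKR}, \cite[Lemmata~1.5 and~1.6]{LRST}}]\label{lem:outside}
A set $\Theta$ with empty interior is null permeable if and only if $\varrho(y,z)=\|y-z\|$ for all $y,z\notin\Theta$. It is permeable if and only if the same holds for $\varrho^*$.
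\end{lemma}

\section{Permeability and the infinitesimal defect}\label{sec:defect}
In this section we characterize null permeability by comparing $\varrho$ with the Euclidean distance in small balls. A magnification gives no information on points hidden in very small gaps of $\Theta$, so we make the comparison only on a set of sample points which is refined as the scale decreases.

\subsection{The characterization}
\begin{definition}[Nets and defect]
A \emph{net} for $\Theta$ is a family $(Y_r)_{r>0}$ of subsets of $\R^d\setminus\Theta$ such that $Y_r\subset Y_{r'}$ for $r'<r$, and such that $Y_r$ meets every closed ball of radius $r$. For $0<\eps<1$ put
\[
\Delta_\eps(x,r):=\frac1r\sup\big\{\varrho(y,z)-\|y-z\|\colon y,z\in Y_{\eps r}\cap\overline B_r(x)\big\},\qquad
\Delta_\eps(x):=\liminf_{r\to0}\Delta_\eps(x,r).
\]
We call $\Delta_\eps(x)$ the \emph{defect} of $\Theta$ at $x$.
\end{definition}

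Nets exist precisely when $\Theta$ has empty interior, which is necessary for permeability.

\begin{theorem}\label{thm:char}
Let $\Theta\subset\R^d$ and let $(Y_r)$ be any net for $\Theta$. Then $\Theta$ is null permeable if and only if, for every $\eps\in(0,1)$,
\begin{itemize}
\item[(a)] $\Delta_\eps(x)<\infty$ for all but countably many $x\in\Theta$, and
\item[(b)] $\Delta_\eps(x)=0$ for Lebesgue almost every $x\in\Theta$.
\end{itemize}
If $\Theta$ is closed, the same conditions with $\varrho^*$ in place of $\varrho$ are equivalent to permeability.
\end{theorem}

Neither condition can be dropped. A hyperplane satisfies (b). The square of a Cantor set of positive measure satisfies (a) by \cite[Theorem~A]{HaHe}, but is not null permeable \cite[Proposition~3.6]{KKR}.

Necessity is clear, since the defect of a null permeable set vanishes identically. For sufficiency we follow an almost straight path and make a detour wherever a cheap one is available. Neighboring detours of different sizes do not fit together. The gaps between them are short, and we treat them by the same procedure with a larger allowance. Where this never stops, we obtain a point at which no small scale admits a cheap detour, and we show that such a point lies outside $\Theta$.

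\subsection{Construction of the paths}
Assume (a) and (b), and that $\Theta\ne\emptyset$. Fix $\kappa>1$ and set
\[
\tau:=\frac{\kappa-1}{64\kappa},\qquad \eps:=\tau^2,\qquad \kappa_n:=2^n\kappa,\qquad M_n:=\frac{\kappa_n+1}2\qquad(n\ge0).
\]
Then
\begin{equation}\label{eq:const}
\tau<\tfrac1{64},\qquad 64\tau\kappa_n\le\kappa_n-1,\qquad M_n>1+2\tau.
\end{equation}
Let $Z$ be a Borel nullset containing all $x\in\Theta$ with $\Delta_\eps(x)>0$. Let $e_1,e_2,\ldots$ be a sequence in $\Theta$ containing all $x\in\Theta$ with $\Delta_\eps(x)=\infty$.

A \emph{task of order $0$} is a triple $(a,b,L)$ with $a,b\notin\Theta$ and $\|a-b\|<L$. A \emph{task of order $n\ge1$} is a triple $(a,b,L)$ with $L>0$, $a,b\in Y_{L/4}$, and $\|a-b\|\le\frac34L$.

\begin{lemma}\label{lem:base}
For each task $(a,b,L)$ of order $n$ there is a $1$-Lipschitz path $\gamma\colon[0,L]\to\R^d$ from $a$ to $b$ which misses all points $e_i$, satisfies $|\gamma^{-1}(Z)|=0$, and, if $n\ge1$,
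\begin{equation}\label{eq:avoid}
\|\gamma(t)-e_n\|\ge\tfrac18\min\{t,L-t\}\qquad(0\le t\le L).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_c$ run from $a$ to $b$, be affine on both halves of $[0,L]$, and satisfy $\gamma_c(L/2)=c$. It is $1$-Lipschitz if $\|c-a\|<L/2$ and $\|c-b\|<L/2$. For $n\ge1$ choose a unit vector $v$ orthogonal to $b-a$ with $\langle e_n-a,v\rangle\le0$, and require also $\langle c-a,v\rangle>L/16$. This gives \eqref{eq:avoid}. The admissible $c$ form an open set, which contains $\frac{a+b}2$ if $n=0$ and $\frac{a+b}2+\frac L8v$ if $n\ge1$. For $0<t<L$ the map $c\mapsto\gamma_c(t)$ is an affine bijection, so $|\gamma_c^{-1}(Z)|=0$ for almost every $c$ by Fubini's theorem. Finally, $\gamma_c$ misses all $e_i$ unless $c$ lies in a countable union of lines.
\end{proof}

For each task $\task=(a,b,L)$ of order $n$ we make the following choices once and for all. We fix $\gamma$ as in the lemma. We choose open sets $U_i\supset\gamma^{-1}(Z)$ with $\sum_i|U_i|\le(\kappa_n-1)L/4$ and put $\nu(I):=\sum_i|U_i\cap I|$. Thus
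\begin{equation}\label{eq:nu}
\nu([0,L])\le\tfrac14(\kappa_n-1)L,\qquad \nu(I)/|I|\to\infty\ \text{ as an interval $I$ shrinks to a point of }\gamma^{-1}(Z).
\end{equation}
For $k\ge0$ and $p\in2^{-k}L\Z\cap(0,L)$ we pick
\[
y(p,k)\in Y_{\tau2^{-k}L}\cap\overline B_{\tau2^{-k}L}(\gamma(p)),
\]
and we set $y(0,k):=a$, $y(L,k):=b$. The \emph{anchors} of a dyadic subinterval $I=[p,q]$ of $[0,L]$ of generation $k$, so that $|I|=2^{-k}L$, are $y(p,k)$ and $y(q,k)$. Their Euclidean distance is at most $(1+2\tau)|I|$. They belong to $Y_{\tau|I|}$ if $n\ge1$ or $I\subset(0,L)$.

We call $I$ \emph{light} if the $\varrho$-distance of its anchors is less than $M_n|I|+\nu(I)$, and \emph{heavy} otherwise. For a light interval we fix a \emph{detour}, that is, a path between the anchors which misses $\Theta$ and has length less than $M_n|I|+\nu(I)$. An interval all of whose strict dyadic ancestors are heavy is called \emph{active} if it is heavy and \emph{stopped} if it is light.

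Suppose that $p$ is a common end point of an active interval $I$ of generation $j$ and a stopped interval of generation at most $j$. These lie on opposite sides of $p$, so $0<p<L$ and $j\ge1$. Then
\[
\task(p,j):=\big(y(p,j),\,y(p,j+1),\,2\tau2^{-j}L\big)
\]
is a task of order $n+1$. We call it a \emph{subtask} of $\task$, \emph{attached} to $I$.

By recursion on $m\ge0$, for all tasks at once, we define a path $\Gamma_m(\task)$ from $a$ to $b$. The stopped intervals of generation at most $m$ and the active intervals of generation $m$ form a partition of $[0,L]$. Over a stopped interval we follow its detour, and over an active interval the segment between its anchors. If two neighbors with common end point $p$ have generations $k<k'$, we bridge the gap between $y(p,k)$ and $y(p,k')$ by the paths $\Gamma_{m-j-1}(\task(p,j))$, $k\le j<k'$, reversed if necessary. These subtasks exist, because the larger neighbor is stopped and the strict ancestors of the smaller one are active.

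\begin{lemma}\label{lem:length}
Every task $\task=(a,b,L)$ of order $n$ satisfies $\ell(\Gamma_m(\task))\le\kappa_nL$ for all $m$.
\end{lemma}

\begin{proof}
We use induction on $m$. The detours and segments over the intervals of the partition have total length at most $M_nL+\nu([0,L])$. A stopped interval $J$ has two end points, and at each of them the numbers $2^{-j}L$ belonging to the subtasks $\task(p,j)$ sum to at most $2|J|$. Hence the third entries of all subtasks sum to at most $8\tau L$. By the induction hypothesis, \eqref{eq:const}, and \eqref{eq:nu},
\[
\ell(\Gamma_m(\task))\le\Big(\frac{\kappa_n+1}2+\frac{\kappa_n-1}4+16\tau\kappa_n\Big)L\le\kappa_nL.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}
Fix a task $\task_0=(a_0,b_0,L_0)$ of order $0$ such that $[0,L_0]$ is heavy. We form a tree with root $[0,L_0]$ whose nodes are active intervals of tasks. The children of a node are its active halves and, for each subtask attached to it, the whole parameter interval of this subtask, provided that it is heavy. A node has at most four children. The straight segments in $\Gamma_m(\task_0)$ correspond to the nodes of depth $m$. When we speak of a node $I$, the symbols $n$, $\gamma$, $\nu$ refer to its task.

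\begin{lemma}\label{lem:branch}
Along an infinite branch of the tree, $\kappa_n|I|+\nu(I)\to0$ and the sets $\gamma(I)$ converge to a point $x\notin\Theta$.
\end{lemma}

\begin{proof}
Assume first that the branch eventually stays in one task. Its intervals then shrink to a point $t$, and the convergence statements hold with $x=\gamma(t)$. Suppose that $x\in\Theta$. Then $0<t<L$, and $\Delta_\eps(x)<\infty$ because $\gamma$ misses the points $e_i$. For small $r$ take the node $I$ of the branch with $r/4<|I|\le r/2$. Its anchors lie in $Y_{\eps r}\cap\overline B_r(x)$. Since $I$ is heavy,
\[
M_n+\frac{\nu(I)}{|I|}\le1+2\tau+4\Delta_\eps(x,r).
\]
Let $r\to0$ along a sequence realizing $\Delta_\eps(x)$. If $x\notin Z$, we contradict $M_n>1+2\tau$. If $x\in Z$, we contradict \eqref{eq:nu}.

Otherwise the branch passes through tasks $\task_n=(a_n,b_n,L_n)$, $n\ge0$, with paths $\gamma_n$ and $\task_{n+1}=\task_n(p_n,j_n)$. Its nodes in $\task_n$ have generations $0,\ldots,j_n$ and contain $p_n$. We have
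\[
L_{n+1}=2\tau2^{-j_n}L_n\le\tau L_n,\qquad\|a_{n+1}-\gamma_n(p_n)\|\le\tfrac12L_{n+1}.
\]
Thus $\kappa_nL_n\to0$ and $\|a_{n+1}-a_n\|\le\frac32L_n$. So $a_n$ converges to a point $x$ with $\|x-a_n\|\le2L_n$, which gives the convergence statements. Moreover,
\begin{equation}\label{eq:near}
\|x-\gamma_n(p_n)\|\le\tfrac52L_{n+1}=5\tau2^{-j_n}L_n.
\end{equation}
As $2^{-j_n}L_n\le\min\{p_n,L_n-p_n\}$ and $5\tau<\frac18$, \eqref{eq:avoid} and \eqref{eq:near} show that $x\ne e_n$ for all $n\ge1$.

It remains to prove that $\Delta_\eps(x)=\infty$. The lengths of consecutive nodes have ratio $\frac12$ or $2\tau$. For every small $r$ the branch therefore has a node $I$ with $\tau r\le|I|\le r/2$, and its order $n$ tends to infinity as $r\to0$. The anchors of $I$ belong to $Y_{\tau|I|}\subset Y_{\eps r}$. By \eqref{eq:near} their distance from $x$ is at most $(1+6\tau)|I|\le r$. Since $I$ is heavy, $\Delta_\eps(x,r)\ge\tau(M_n-1-2\tau)$. Hence $\Delta_\eps(x,r)\to\infty$ as $r\to0$.
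\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemma~\ref{lem:outside}, and since $\kappa>1$ is arbitrary, it suffices to show that $\varrho(a_0,b_0)\le\kappa L_0$ for every task $\task_0$ of order $0$. If $[0,L_0]$ is light, this follows from \eqref{eq:nu}. Otherwise, parametrize the paths $\Gamma_m(\task_0)$ with constant speed on $[0,1]$. By Lemma~\ref{lem:length} a subsequence converges uniformly to a path $\Gamma$ from $a_0$ to $b_0$ with $\ell(\Gamma)\le\kappa L_0$. We show that $\Gamma$ misses $\Theta$.

The \emph{pieces} of a node $I$ are the segment between its anchors, the detours of its light halves, and the detours of the whole parameter intervals of the attached subtasks, when these intervals are light. Let $S(I)$ be the closure of the union of the pieces of $I$ and of all its descendants. Each of these pieces starts within distance $\tau|I|$ of $\gamma(I)$ and has length at most $M_n|I|+\nu(I)$, or lies on a path $\Gamma_m(\task')$ of a subtask which starts within that distance and has length at most $2\tau\kappa_{n+1}|I|$. Hence
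\begin{equation}\label{eq:S}
d(w,\gamma(I))\le2\kappa_n|I|+\nu(I)\qquad(w\in S(I)).
\end{equation}
For $m\ge i$, the path $\Gamma_m(\task_0)$ lies in the union of the finitely many sets $S(I)$ with $I$ of depth $i$ and of finitely many detours that do not depend on $m$. This union is closed, so it contains $\Gamma$. A point $x\in\Gamma\cap\Theta$ would thus lie in some $S(I)$ at every depth. The sets $S(I)$ decrease along branches, so K\"onig's lemma gives an infinite branch with $x\in S(I)$ for all its nodes. By \eqref{eq:S} this contradicts Lemma~\ref{lem:branch}.

Now let $\Theta$ be closed, and carry out the construction with $\varrho^*$ and with detours that meet $\Theta$ in countable sets. Lemmata~\ref{lem:length} and~\ref{lem:branch} remain valid with the same proofs. An infinite branch would converge to a point having a ball around it that misses $\Theta$. Its nodes would eventually have their anchors in this ball, and would be light by \eqref{eq:const}. So the tree is finite. For large $m$ the path $\Gamma_m(\task_0)$ then consists of finitely many detours, and $\varrho^*(a_0,b_0)\le\kappa L_0$.
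\end{proof}

\section{Permeability and tangents}\label{sec:tangents}
We now derive the tangent criteria, compare them with the Nagata dimension, and discuss the size of the exceptional set.

\subsection{Thin tangents}
\begin{theorem}\label{thm:tangent}
Let $\Theta\subset\R^d$. If $\Theta$ has a thin tangent at all but countably many of its points, then $\Theta$ is null permeable. This holds in particular if at each of these points some tangent has topological dimension at most $d-2$.
\end{theorem}

\begin{proof}
Let $E\subset\Theta$ be the countable exceptional set. If $E=\Theta$, conditions (a) and (b) are void. Otherwise put $F:=\overline{\Theta\setminus E}$. At each $x\in\Theta\setminus E$, a tangent of $F$ is contained in a thin tangent of $\Theta$ and is therefore thin. At an interior point or a density point of $F$, every tangent of $F$ equals $\R^d$. Consequently $F$ is nowhere dense and $|\Theta|=0$. So (b) is void, and we have to find a net satisfying (a).

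We take points that lie about as deep in the complement of $F$ as possible. Let $Y_r$ be the set of $y\notin E$ for which there is a closed ball $B\ni y$ of radius $r$ with
\[
d(y,F)>\tfrac12\max_{w\in B}d(w,F).
\]
Then $Y_r\cap\Theta=\emptyset$, and every closed ball of radius $r$ meets $Y_r$. If $r'<r$, then $B$ contains a closed ball of radius $r'$ containing $y$, so $Y_r\subset Y_{r'}$. Thus $(Y_r)$ is a net.

Let $x\in\Theta\setminus E$ and $\eps\in(0,1)$, and let $T$ be a thin tangent of $F$ at $x$ along $r_k\to0$. Since $T$ is nowhere dense, compactness gives
\[
\eta:=\min_{\|c\|\le2}\ \max_{\|w-c\|\le\eps}d(w,T)>0.
\]
Apply Lemma~\ref{lem:domain} to $P:=\{w\in\overline B_1(0)\colon d(w,T)\ge\eta/4\}$. For large $k$, every $y\in Y_{\eps r_k}\cap\overline B_{r_k}(x)$ satisfies $d(y,F)\ge\frac38\eta r_k$ and hence lies in $x+r_kP$. Also, $x+r_kG$ misses $F$ for large $k$. Any two such points $y$ are therefore joined outside $F$ by a polygonal chain of length less than $Cr_k$. After a subdivision and a small generic displacement of its inner vertices, the chain misses $E$ as well. Hence $\Delta_\eps(x)\le C$, and Theorem~\ref{thm:char} applies.
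\end{proof}

\subsection{Nagata dimension}
A \emph{microset} of a compact set $\Theta$ is a Hausdorff limit of sets $\overline B_1(0)\cap(\Theta-x)/r$ with $x\in\Theta$ and $0<r\le1$. The first part of the following proposition is well known (see \cite[Section~2]{LDR}). The second is a consequence of a theorem of Buyalo and Lebedeva; compare also \cite[Proposition~2.21]{LDR}.

\begin{proposition}\label{prop:nagata}
Let $\Theta\subset\R^d$ be nonempty.
\begin{itemize}
\item[(1)] If a set $T$ lies within arbitrarily small distance of similar copies of $\Theta$, then $\dim_NT\le\dim_N\Theta$.
\item[(2)] If $\Theta$ is compact, then $\dim_N\Theta$ is the largest topological dimension of a microset of $\Theta$.
\end{itemize}
\end{proposition}

\begin{proof}
All similar copies of $\Theta$ admit the same constant $c$ in the definition of $\dim_N$. Given $s$, take a copy whose $cs/4$-neighborhood contains $T$, and replace each set in its cover by its $cs/4$-neighborhood. This proves (1) and one inequality in (2).

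For the other inequality we use the following case of \cite[Theorem~1.1]{BuLe}. If $X$ is a compact metric space and, for all small $r$, every subset of $\Theta$ of diameter at most $r$ has a map into $X$ that multiplies distances by $1/r$, then the capacity dimension of $\Theta$ is at most $\dim_TX$. The capacity dimension is the small-scale version of $\dim_N$, and the two agree on bounded sets.

The microsets form a compact metric space. Hence they are the values of a continuous map $p\mapsto T_p$ on a Cantor set. The compact space $X:=\{(p,w)\colon w\in T_p\}$, with the product metric, has the required property. Its projection to the Cantor set has fibers $T_p$, so $\dim_TX\le\max_p\dim_TT_p$ by \cite[Theorem~VI.7]{HW}.
\end{proof}

By (1), if $\dim_N\Theta\le d-2$, then the bounded parts of all tangents of $\Theta$ have Nagata dimension at most $d-2$. These tangents are therefore thin, and they are Lebesgue nullsets by \cite[Proposition~3.17]{LRST}. Thus Theorem~\ref{thm:tangent} contains \cite[Theorem~3.16]{LRST}. Its hypothesis, however, bounds neither the Nagata nor the Hausdorff dimension.

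\begin{example}
Let $A\subset\N$ have density zero and contain arbitrarily long intervals. Let $C_A\subset[0,1]$ consist of the numbers with a ternary expansion avoiding the digit $1$ at the positions in $A$. Then $C_A^d$ has Hausdorff dimension $d$. It has a microset with interior points, so its Nagata dimension is $d$ too. Nevertheless, magnification by $3^n$, with $n$ in the middle of longer and longer intervals of $A$, gives at every point a tangent contained in a translate of $(\Z+C)^d$, where $C$ is the middle third Cantor set. This tangent has topological dimension $0$. Further examples are provided by Corollary~\ref{cor:klein}.
\end{example}

\subsection{Exceptional sets of $\HH^{d-1}$-measure zero}
For closed sets, the sample points can be replaced by a large portion of a ball. This permits a much larger exceptional set.

\begin{theorem}\label{thm:ae}
There is $\theta=\theta(d)\in(0,1)$ such that the following are equivalent for closed $\Theta\subset\R^d$.
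\begin{itemize}
\item[(1)] $\Theta$ is a null permeable Lebesgue nullset.
\item[(2)] For $\HH^{d-1}$-almost every $x\in\Theta$ there is $C<\infty$ such that, for some arbitrarily small $r$, there is a measurable set $A\subset B_r(x)\setminus\Theta$ with $|A|\ge(1-\theta)|B_r(x)|$ and $\varrho\le Cr$ on $A\times A$.
\end{itemize}
In particular, a closed set is null permeable if at $\HH^{d-1}$-almost every point it has a thin tangent of Lebesgue measure zero.
\end{theorem}

A small $(d-1)$-dimensional disk shows that no positive $\HH^{d-1}$-measure can be allowed for the exceptional set. The proof uses the following strengthening of Federer's criterion for finite perimeter.

\begin{lemma}[{Lahti~\cite[Theorem~1.1]{La}}]\label{lem:lahti}
There is $\beta=\beta(d)\in(0,\frac12]$ with the following property. For a measurable set $W\subset\R^d$, let $\Sigma(W)$ be the set of points at which both $W$ and its complement have lower density at least $\beta$. If $O$ is open and $\HH^{d-1}(\Sigma(W)\cap O)<\infty$, then $W$ has finite perimeter in $O$.
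\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Put $\theta:=6^{-d}\beta/2$. Clearly (1) implies (2). If $T$ is a thin tangent of measure zero at $x$, we obtain the condition in (2) from Lemma~\ref{lem:domain}, with $A=x+r_kP$ for a compact $P\subset B_1(0)\setminus T$ of almost full measure.

Assume (2). A point satisfying the condition is not a density point of $\Theta$, so $|\Theta|=0$. Fix $a\notin\Theta$ and $M>0$. Let $u:=\min\{\varrho(a,\cdot),M\}$ outside $\Theta$ and $u:=0$ on $\Theta$. Outside $\Theta$ we have $|u(y)-u(z)|\le\varrho(y,z)$, so $u$ is locally $1$-Lipschitz there. Set $W_t:=\{u>t\}$. We claim that
\begin{equation}\label{eq:sigma}
\HH^{d-1}(\Sigma(W_t)\cap\Theta)=0\qquad\text{for almost every }t.
\end{equation}

Let $G_m$ be the set of $x\in\Theta$ that satisfy the condition in (2) with $C=m$. Let $\Sigma_{t,m}$ be the set of $x\in G_m$ such that both $W_t$ and its complement occupy a proportion greater than $\beta/2$ of $B_s(x)$ for all $s<1/m$. Up to an $\HH^{d-1}$-nullset, $\Sigma(W_t)\cap\Theta$ is contained in $\bigcup_m\Sigma_{t,m}$.

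Fix $m$ and $\eta>0$, and take an open set $O\supset\Theta$ with $|O|<\eta$. The $5r$-covering lemma gives disjoint balls $B_{s_i}(x_i)\subset O$ with $s_i<1/m$ such that the balls $B_{5s_i}(x_i)$ cover $G_m$, and such that $B_{6s_i}(x_i)$ contains a set $A_i$ as in (2) with $C=m$. The values of $u$ on $A_i$ lie in a closed interval $J_i$ of length $6ms_i$. If $x\in B_{5s_i}(x_i)$, then $A_i$ omits at most a proportion $\beta/2$ of $B_{s_i}(x)$. Hence $\Sigma_{t,m}$ can meet $B_{5s_i}(x_i)$ only if $t\in J_i$. The Hausdorff content of $\Sigma_{t,m}$ thus satisfies
\[
\HH^{d-1}_\infty(\Sigma_{t,m})\le g_\eta(t):=\sum_i(10s_i)^{d-1}\mathbf 1_{J_i}(t),\qquad\int g_\eta(t)\,dt\le c_d\,m\eta.
\]
Letting $\eta\to0$ along a sequence and using Fatou's lemma, we obtain \eqref{eq:sigma}.

By continuity, $u=t$ on $\Sigma(W_t)\setminus\Theta$. Let $B$ be an open ball. The coarea formula for locally Lipschitz functions gives
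\[
\int\HH^{d-1}\big(\{u=t\}\cap B\setminus\Theta\big)\,dt\le|B|.
\]
By \eqref{eq:sigma} and Lemma~\ref{lem:lahti}, almost every $W_t$ has finite perimeter in $B$. This perimeter is the $\HH^{d-1}$-measure in $B$ of the reduced boundary, at whose points $W_t$ has density $\frac12$ \cite[Theorems~3.59 and~3.61]{AFP}. It is therefore at most $\HH^{d-1}(\{u=t\}\cap B\setminus\Theta)$. The coarea formula for total variation \cite[Theorem~3.40]{AFP} now yields $|Du|(B)\le|B|$ for every ball $B$.

It follows that the average of $u$ over $B_s(x)$ is a $1$-Lipschitz function of $x$. Letting $s\to0$ shows that $u$ is $1$-Lipschitz on $\R^d\setminus\Theta$. As $u(a)=0$ and $M$ is arbitrary, $\varrho(a,y)\le\|a-y\|$ for all $y\notin\Theta$. Lemma~\ref{lem:outside} completes the proof.
\end{proof}

\subsection{The two criteria cannot be merged}
Theorems~\ref{thm:tangent} and~\ref{thm:ae} suggest that one tangent of topological dimension at most $d-2$ at $\HH^{d-1}$-almost every point should suffice. This is not so.

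\begin{proposition}\label{prop:counter}
For $d\ge3$ there is a compact set $\Theta\subset\R^d$ which separates $\R^d$ and has a tangent of topological dimension at most $d-2$ at $\HH^{d-1}$-almost every point.
\end{proposition}

\begin{proof}
We drill very narrow tunnels into a cube, then into the walls of the tunnels, and so on.

Let $H:=\{x_d\le0\}$. A \emph{box of level $j\ge1$} is the closed $\eta_j$-neighborhood, in the maximum norm, of an edge of the grid $2^{-j}\Z^d$ lying in $\{-j\le x_d\le0\}$. Here $\eta_j\le2^{-j}$ is a power of $2$. The boundary of such a box has area $O(\eta_j^{d-2})$. Since $d\ge3$, we can choose the $\eta_j$ so that the boxes of all levels meeting $[0,1]^{d-1}\times\R$ have total boundary area at most $\frac14$. Let $T$ be $H$ with the interiors of all boxes removed. A point of $T$ has at most $d-2$ dyadic rational coordinates, so $\dim_TT\le d-2$ (see \cite[Example~IV.1]{HW}).

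We construct sets $V_0=[0,1]^d\supset V_1\supset\cdots$, where $V_n$ is a finite union of closed dyadic cubes of side $s_n$ and $s_0=1$. Let $\mathcal F_n$ be the family of facets of these cubes that lie in $\partial V_n$. Given $V_{n-1}$, choose a power of $2$ with $r_n\le s_{n-1}/(100dn)$. For $Q\in\mathcal F_{n-1}$ take a similarity $\phi_Q$ that maps $\Z^d$ onto $r_n\Z^d$, and $H$ onto the half-space that has $Q$ in its boundary and contains the adjacent cube of $V_{n-1}$. Consider the $\phi_Q$-images of the boxes of level at most $n$, and keep those whose orthogonal projection to the hyperplane of $Q$ lies in $Q$. Remove these from $V_{n-1}$, for all $Q$, and let $V_n$ be the closure of what remains. Choose $s_n\le r_n$ so small that all removed boxes are unions of dyadic cubes of side $s_n$.

Each $Q'\in\mathcal F_n$ lies in some $Q\in\mathcal F_{n-1}$ or in the boundary of a box removed for some $Q$. We choose one such $Q$ as its \emph{parent}. All points of $Q'$, and of the boxes removed for $Q$, are within distance $(n+1)r_n$ of $Q$. Call $Q'$ \emph{central} if it lies in its parent $Q$ at distance at least $s_{n-1}/(16d)$ from the relative boundary of $Q$. The other children of $Q$ lie in a margin of $Q$ of width $s_{n-1}/(8d)$ or on the boundaries of the boxes. Their total area is therefore at most half the area of $Q$.

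Put $V:=\bigcap_nV_n$ and $\Theta:=\partial V$. Since $\sum_{k>n}(k+1)r_k\le s_n/10$, the set $V$ contains a neighborhood of the center of $V_0$. So $\Theta$ separates $\R^d$. If $x\in\Theta$, then $d(x,\partial V_n)\to0$. Taking ancestors of nearest facets and using a diagonal argument, we find $Q_n\in\mathcal F_n$, each a child of $Q_{n-1}$, with $d(x,Q_n)\le s_n$ for all $n$.

Suppose that $Q_n$ is central for infinitely many $n$, and fix $R$. For large such $n$, the set $V\cap B_{Rr_n}(x)$ lies in $\phi_{Q_{n-1}}(H)$ and misses the interiors of the images of all boxes of level at most $n$. The point $x$ is within distance $r_n$ of $Q_{n-1}$, and the system of boxes is invariant under $\Z^{d-1}\times\{0\}$. Hence a subsequence of these $r_n$ produces a tangent of $\Theta$ contained in an isometric copy of $T$.

For each remaining $x$ there is $m$ such that no $Q_n$ with $n>m$ is central. For fixed $m$, the facets in $\mathcal F_n$ that occur in such sequences have total area at most $2^{m-n}\HH^{d-1}(\partial V_m)$, and their closed $s_n$-neighborhoods cover the points in question. So these points form an $\HH^{d-1}$-nullset.
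\end{proof}

\section{Permeability of limit sets and self-similar sets}\label{sec:fractals}
We apply the preceding results to two classes of fractals whose tangents can be described. For limit sets the pointwise nature of Theorem~\ref{thm:tangent} is essential. For weakly separated self-similar sets all microsets are under control.

\subsection{Limit sets of Kleinian groups}
We refer to \cite{Bo} for the terminology.

\begin{corollary}\label{cor:klein}
Let $\mathcal G$ be a nonelementary discrete group of M\"obius transformations of $\R^d\cup\{\infty\}$ whose limit set $\Lambda$ lies in $\R^d$. If $\R^d\setminus\Lambda$ is connected, then the set of conical limit points is null permeable. If $\mathcal G$ is geometrically finite, then $\Lambda$ is null permeable if and only if $\R^d\setminus\Lambda$ is connected.
\end{corollary}

\begin{proof}
Assume that $\R^d\setminus\Lambda$ is connected, and let $x$ be conical. There are $r_k\to0$ and $g_k\in\mathcal G$ such that the points $g_k(x,r_k)$ stay in a compact subset of the upper half-space $\R^d\times(0,\infty)$. A subsequence of the maps $h_k(w):=g_k(x+r_kw)$ therefore converges to a M\"obius transformation $h$. Since $(\Lambda-x)/r_k=h_k^{-1}(\Lambda)$, the set $h^{-1}(\Lambda)\cap\R^d$ is a tangent of $\Lambda$ at $x$. It is thin, because $\Lambda$ is nowhere dense and has connected complement. Theorem~\ref{thm:tangent} gives the first assertion. For a geometrically finite group, the limit points that are not conical are the countably many parabolic fixed points \cite{Bo}, so the theorem applies to $\Lambda$ itself. Conversely, the complement of a null permeable set is connected.
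\end{proof}

At a parabolic fixed point of rank $d-1$ every tangent of $\Lambda$ contains a hyperplane. In the presence of such a point $\dim_N\Lambda\ge d-1$, and \cite[Theorem~3.16]{LRST} does not apply.

\subsection{Self-similar sets with weak separation}
Let $f_1,\ldots,f_m$ be contracting similarities of $\R^d$ with attractor $K$ and smallest ratio $r_{\min}$. For $0<r\le1$ cut every infinite word at the first place where the ratio of $f_{\mathbf i}=f_{i_1}\circ\cdots\circ f_{i_k}$, $k\ge0$, is at most $r$. The resulting sets $f_{\mathbf i}(K)$ are the \emph{pieces of size $r$}. We use the weak separation condition of Lau and Ngai~\cite{LaNg} and Zerner~\cite{Ze} in the following form.

\begin{definition}[Weak separation]
The system is \emph{weakly separated} if there is $M$ such that, for all $0<r\le1$, every closed ball of radius $r$ meets at most $M$ distinct pieces of size $r$.
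\end{definition}

The open set condition implies this by the usual volume count. So does the finite type condition of \cite{LRST}. Indeed, by \cite[Theorem~4.3]{LRST} there is then $\eps>0$ such that pieces of size $r$ meeting a common ball of radius $\eps r_{\min}r$ have only finitely many relative positions, and a ball of radius $r$ is covered by a bounded number of such balls.

\begin{theorem}\label{thm:ss}
Let $K\subset\R^d$ be the attractor of a weakly separated self-similar system.
\begin{itemize}
\item[(1)] $\dim_NK=\dim_TK$.
\item[(2)] $K$ is null permeable if and only if $\dim_TK\le d-2$.
\item[(3)] If $\dim_T(f_i(K)\cap f_j(K))\le k$ for all $i\ne j$, then $\dim_NK\le k+1$. In particular, $K$ is null permeable if this holds with $k=d-3$.
\end{itemize}
\end{theorem}

Assertion (1) is a variant of \cite[Corollary~1.2]{BuLe}, which concerns locally self-similar spaces. Assertion (3) implies the conjectured inequality of \cite[Section~4.3]{LRST} for weakly separated systems.

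\begin{proof}
Each set $\overline B_1(0)\cap(K-x)/r$ is covered by $M$ images of $K$ under similarities that have ratio in $[r_{\min},1]$ and whose images of $K$ meet $\overline B_1(0)$. These similarities form a compact family. So every microset lies in a union of $M$ similar copies of $K$, and has topological dimension at most $\dim_TK$. Proposition~\ref{prop:nagata} gives (1).

If $\dim_TK\le d-2$, then $K$ is null permeable by (1) and Section~\ref{sec:tangents}. Conversely, a closed set of topological dimension at least $d-1$ separates some region or has interior points, and is not null permeable; see \cite[Section~3.6]{LRST}. This proves (2).

For (3), fix $x\in K$ and $n$. The union of the sets $f_{\mathbf i}(K)$ with $\mathbf i$ of length $n$ that contain $x$ is a closed neighborhood of $x$ in $K$. Its relative boundary lies in the union of the sets $f_{\mathbf i}(K)\cap f_{\mathbf j}(K)$ with distinct words $\mathbf i,\mathbf j$ of length $n$. Each of these is contained in a similar copy of some $f_i(K)\cap f_j(K)$ with $i\ne j$. So the boundary has dimension at most $k$. Hence $\dim_TK\le k+1$, and (1) and (2) apply.
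\end{proof}

\subsection{Final example: a self-similar set without separation}
We show that Theorem~\ref{thm:ss}~(2) fails for general self-similar sets. The idea of combining heavy overlaps with a few sparse columns comes from the sets of positive measure and empty interior of Cs\"ornyei, Jordan, Pollicott, Preiss, and Solomyak~\cite{CJPPS}.

\begin{theorem}\label{thm:nosep}
For each $d\ge3$ there is an impermeable self-similar set in $\R^d$ of topological dimension at most $d-2$.
\end{theorem}

\begin{proof}
We construct a self-similar set $K\subset\R^3$, with all ratios equal to $\frac1{20}$, which has $\dim_TK\le1$ and contains a product of three subsets of $\R$ of positive measure. Then $K\times[0,1]^{d-3}$ is as required, since a product of $d$ sets of positive measure is impermeable \cite[Corollary~2.10]{LRST}.

Call $(i,j)\in\{0,\ldots,19\}^2$ \emph{outer} if $i$ or $j$ belongs to $\{0,19\}$. For a parameter $\alpha\in[1,2]$ let $K$ be the attractor of the maps $x\mapsto(x+(i,j,w))/20$. Here $w\in\{0,1\}$ is the parity of $i+j$ if $(i,j)$ is outer, and $w$ runs through $\{u+\alpha v\colon u,v\in\{0,\ldots,38\}\}$ otherwise.

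We first bound the dimension. Consider the intersection of $K$ with one of the planes $x_1=0$, $x_1=1$, $x_2=0$, $x_2=1$. Its projection to the third axis is the Cantor set with digits $0,1$ in base $20$. The third coordinate determines the parities of all digits of the free horizontal coordinate, so the fibers are Cantor sets as well. The intersection is thus totally disconnected and projects onto a nullset. The same follows for the planes $x_1=q$ and $x_2=q$ with $q\in\Z[\frac1{20}]$, which meet $K$ in finitely many similar copies of these four sets. For almost every $c$, the slice $K\cap\{x_3=c\}$ misses all these planes and is therefore totally disconnected. So every point has arbitrarily small box neighborhoods whose boundaries meet $K$ in a zero-dimensional set. Hence $\dim_TK\le1$.

Next we choose $\alpha$. Let $\mathcal S$ be the family of sets $S\subset\N$ with $\#(S\cap[1,n])\le n/4$ for all $n$. Put $X_S:=\sum_{k\notin S}U_k20^{-k}$, where the $U_k$ are independent and uniform on $\{0,\ldots,19\}$, and let
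\[
g_S(\xi):=\big|\mathbb E\,e^{2\pi i\xi X_S}\big|^2,\qquad g:=\sup_{S\in\mathcal S}g_S.
\]
Truncating the series at $k=n$ can only increase $g_S$. The truncated sum is uniform on at least $20^{3n/4}$ points of $20^{-n}\Z$. By Parseval's identity, the corresponding function has integral at most $20^{n/4}$ over a period $20^n$. There are at most $2^n$ truncations, so $\int_0^{2\cdot20^n}g\le2\cdot2^n20^{n/4}$, and
\[
\int_1^2\int_{20^{n-1}}^{20^n}g(\xi)g(\alpha\xi)\,d\xi\,d\alpha\le20^{1-n}\big(2\cdot2^n20^{n/4}\big)^2=80\Big(\frac4{\sqrt{20}}\Big)^n.
\]
The right-hand side is summable, and $g$ is even and bounded. We may thus fix $\alpha$ such that $g(\xi)g(\alpha\xi)$ is integrable over $\R$.

Let $\mu_S$ be the law of $X_S^{(1)}+X_S^{(2)}+\alpha(X_S^{(3)}+X_S^{(4)})$, formed from four independent copies of $X_S$. For $S\in\mathcal S$ we have $|\widehat\mu_S(\xi)|\le g(\xi)g(\alpha\xi)$, so $\mu_S$ has a continuous density. By dominated convergence, these densities tend uniformly to that of $\mu_\emptyset$ as $\min S\to\infty$. Hence there are $n_0$ and a nondegenerate interval $J$ such that the support of $\mu_S$ contains the $20^{-n_0}$-neighborhood of $J$ whenever $S\in\mathcal S$ and $S\cap[1,n_0]=\emptyset$.

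Let $F$ be the set of $x\in[0,1]$ having an expansion in base $20$ in which the digits $0$ and $19$ do not occur in the first $n_0$ places, and occur at most $n/8$ times in the first $n$ places for every $n$. These digits have frequency $\frac1{10}<\frac18$ almost surely, so $|F|>0$ by the law of large numbers. For $x_1,x_2\in F$, the set $S$ of places at which the pair of digits is outer belongs to $\mathcal S$ and misses $[1,n_0]$. The fiber of $K$ over $(x_1,x_2)$ contains the support of $\mu_S$ translated by at most $20^{-n_0}$. Therefore $F\times F\times J\subset K$.
\end{proof}

\end{document}
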